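\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\DD}{{\mathbb D}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\CC}{{\mathbb C}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A short proof of the Schwarz lemma for the tetrablock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Edigarian and Zwonek determined the complex geodesics of the
tetrablock through the origin. We derive their theorem from the
definition of the domain and the classical Schwarz lemma. The original
proof rests on a variational condition for geodesics and on the
two-point Schwarz lemma of Abouhajar, White and Young. Neither is
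needed here, and the latter is recovered as a corollary.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $p$ be the Poincar\'e distance of the unit disc $\DD$, and write
$\OO(X,Y)$ for the holomorphic mappings from $X$ to $Y$. The
\emph{Lempert function} and the \emph{Carath\'eodory pseudodistance}
of a domain $D\subset\CC^n$ are
\begin{align*}
\tilde k_D(w,z)&=\inf\{p(0,\mu): f\in\OO(\DD,D),\ f(0)=w,\ f(\mu)=z\},\\
c_D(w,z)&=\sup\{p(F(w),F(z)): F\in\OO(D,\DD)\}.
\end{align*}
A \emph{complex geodesic} is an $f\in\OO(\DD,D)$ that has a
\emph{left inverse}, that is, an $F\in\OO(D,\DD)$ with
$F\circ f=\id_\DD$. Such an $f$ pulls both functions back to $p$.

By Lempert's theorem \cite{Lem}, $c_D=\tilde k_D$ when $D$ is convex.
The equality also holds on some non-convex domains coming from control
theory. One of them is the symmetrized bidisc (see \cite{AY},
\cite{Cos}). Another is the \emph{tetrablock}, defined by Abouhajar,
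White and Young \cite{AWY} as
\begin{equation}\label{eq:def}
\EE=\{z\in\CC^3: 1-sz_1-tz_2+stz_3\ne0\text{ for all }s,t\in\bar\DD\}.
\end{equation}
This is the same set as
$\{z:|z_1-\bar z_2z_3|+|z_2-\bar z_1z_3|+|z_3|^2<1\}$, which is how it
is written in \cite{EZ} (see \cite[Theorem~2.2]{AWY}). We shall use
only \eqref{eq:def}. The equality
$c_\EE(0,\cdot)=\tilde k_\EE(0,\cdot)$ comes from the Schwarz lemma of
\cite{AWY}. It was extended to all pairs of points in \cite{EKZ},
through a study of lifts to the ball of $2\times2$ matrices; a recent
proof by exhaustion is in \cite{Edi}.

The subject of this note is the following theorem of Edigarian and
Zwonek.

\begin{thm}[{\cite[Theorem~2]{EZ}}]\label{thm:main}
Up to interchanging the first two coordinates, the complex geodesics
$f:\DD\to\EE$ with $f(0)=0$ are exactly the mappings
\begin{equation}\label{eq:geo}
f(\lambda)=\Big(\omega_1\frac{\phi(\lambda)+C}{1+C},\
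\omega_2\lambda\frac{1+C\phi(\lambda)}{1+C},\
\omega_1\omega_2\lambda\phi(\lambda)\Big),
\end{equation}
where $\omega_1,\omega_2\in\partial\DD$, $C\in[0,1]$,
$\phi\in\OO(\DD,\bar\DD)$ and $\phi(0)=-C$.
\end{thm}

Like \cite{AWY} and \cite{EZ}, we work with the functions
\begin{equation*}
\Psi_\eta(z)=\frac{z_2-\eta z_3}{1-\eta z_1},\qquad
z\in\DD\times\CC^2,\ \eta\in\bar\DD.
\end{equation*}
The proof in \cite{EZ} has three ingredients. An estimate shows that
\eqref{eq:geo} takes values in $\EE$. The Schwarz lemma of \cite{AWY},
which is proved there by a refined Schur--Nevanlinna reduction for
matrix functions, shows that after a normalization $\Psi_1$ is a left
inverse of a given geodesic. Finally, a variational theorem on
one-parameter families of self-mappings gives a quadratic equation for
the components of the geodesic.

Here the second ingredient is replaced by the triangle inequality for
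$F'(0)f'(0)$. The bound on $F'(0)$ that this requires is known: it
follows from Young's infinitesimal Schwarz lemma
\cite[Theorem~2.1]{You}, and the two-line argument for it given below
appears in work of Mandal and Ray on rational dilation
\cite[Proposition~2.1]{MR}. The first and third ingredients are both
replaced by the next lemma, which concerns a single point.

\begin{lemma}\label{lem:point}
For $x\in\DD\times\CC^2$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\Psi_1(x)=1$ and $|\Psi_\eta(x)|\le1$ for all
$\eta\in\partial\DD$;
\item[(ii)] $|x_3|\le1$ and, for some $C\ge0$,
\begin{equation}\label{eq:point}
x_1=\frac{x_3+C}{1+C},\qquad x_2=\frac{1+Cx_3}{1+C}.
\end{equation}
\end{enumerate}
If they hold, then $C=(1-x_2)/(1-x_1)$.
\end{lemma}

Sections~\ref{sec:lemma} and~\ref{sec:geo} contain the whole proof of
Theorem~\ref{thm:main} and quote no result about $\EE$.
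Section~\ref{sec:lempert} is a supplement, in which the Schwarz lemma
of \cite{AWY} is deduced.

\section{Linear fractional mappings fixing a boundary point}
\label{sec:lemma}

\begin{proof}[Proof of Lemma~\ref{lem:point}]
For $C\ge0$, the equations \eqref{eq:point} are equivalent to
\begin{equation}\label{eq:lin}
x_2-x_3=1-x_1,\qquad 1-x_2=C(1-x_1).
\end{equation}
This gives the last assertion. The first equation in \eqref{eq:lin}
says that $\Psi_1(x)=1$, so we may assume it throughout. Put
$q=x_1-\bar x_2x_3$. For $|\eta|=1$ we have
\begin{equation*}
|1-\eta x_1|^2-|x_2-\eta x_3|^2=2\re q-2\re(\eta q),
\end{equation*}
because the two sides differ by a term independent of $\eta$ and both
vanish at $\eta=1$. Hence (i) holds if and only if $\re q\ge|q|$, that
is, $q\in[0,\infty)$. Under \eqref{eq:point},
\begin{equation}\label{eq:q}
q=\frac{C(1-|x_3|^2)}{1+C},
\end{equation}
so (ii) implies (i).

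Conversely, assume (i). Then
\begin{equation*}
(1-x_1)(1-\bar x_2)=1-x_1-\bar x_2(x_2-x_3)=1-|x_2|^2-q
\end{equation*}
is real, and therefore so is $C:=(1-x_2)/(1-x_1)$. The maximum
principle gives $|x_2|=|\Psi_0(x)|\le1$, so
$C=\re(1-x_2)/\re(1-x_1)\ge0$. Thus \eqref{eq:lin} holds, and with it
\eqref{eq:point}. Finally, $|x_3|\le1$ follows from \eqref{eq:q} if
$C>0$, and from $x_3=x_1$ if $C=0$.
\end{proof}

\section{Complex geodesics through the origin}\label{sec:geo}

We first read off three facts from \eqref{eq:def}.
\begin{enumerate}
\item[(a)] $\EE$ is invariant under $\sigma(z)=(z_2,z_1,z_3)$ and
under the rotations
$R_\omega(z)=(\omega_1z_1,\omega_2z_2,\omega_1\omega_2z_3)$,
$\omega_1,\omega_2\in\partial\DD$. These only interchange or rotate
$s$ and $t$.
\item[(b)] $\EE$ contains $(u,v,uv)$ and $(0,0,u)$ for all
$u,v\in\DD$. At these points the polynomial in \eqref{eq:def} is
$(1-su)(1-tv)$ and $1+stu$, respectively.
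\item[(c)] $z\in\EE$ if and only if $|z_1|<1$ and $|\Psi_\eta(z)|<1$
for all $\eta\in\partial\DD$. Indeed, eliminating $t$ turns
\eqref{eq:def} into $|z_2-sz_3|<|1-sz_1|$ for all $s\in\bar\DD$, and
the maximum principle applies.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write a holomorphic mapping $f:\DD\to\DD\times\CC^2$ with $f(0)=0$ as
$f(\lambda)=(g_1(\lambda),\lambda g_2(\lambda),\lambda g_3(\lambda))$.
Then $g$ is holomorphic and
\begin{equation}\label{eq:hom}
\Psi_\eta(f(\lambda))=\lambda\,\Psi_\eta(g(\lambda)).
\end{equation}

Let $f$ be given by \eqref{eq:geo}. By (a) we may take
$\omega_1=\omega_2=1$. Since $f(0)=0$ and $|f_1|\le1$, we have
$|f_1|<1$. Every value of $g$ satisfies condition (ii) of
Lemma~\ref{lem:point}, hence also (i). By \eqref{eq:hom} and (c), $f$
maps $\DD$ into $\EE$ and $\Psi_1$ is a left inverse of $f$.

Now let $f$ be a geodesic with $f(0)=0$. By (a) we may assume that
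\begin{equation*}
f'(0)=(a,b,-c),\qquad b\ge|a|,\quad c\ge0.
\end{equation*}
Let $F$ be a left inverse of $f$, so that $F(0)=0$, and write
$F'(0)=(A_1,A_2,A_3)$. By (b), the Schwarz lemma applies to
$\lambda\mapsto F(u\lambda,v\lambda,uv\lambda^2)$, where $|u|=|v|=1$,
and to $\lambda\mapsto F(0,0,\lambda)$. It gives $|A_1|+|A_2|\le1$ and
$|A_3|\le1$. Therefore
\begin{equation*}
1=(F\circ f)'(0)=|A_1a+A_2b-A_3c|\le b+c=(\Psi_1\circ f)'(0).
\end{equation*}
For $\eta\in\partial\DD$ the function $\Psi_\eta\circ f$ maps $\DD$ to
$\DD$ and fixes $0$. So the Schwarz lemma yields
$\Psi_1(f(\lambda))=\lambda$ and $|\Psi_\eta(f(\lambda))|\le|\lambda|$.

By \eqref{eq:hom} and continuity at $0$, every value of $g$ satisfies
condition (i) of Lemma~\ref{lem:point}. Hence it satisfies (ii), with
\begin{equation*}
C=\frac{1-g_2(\lambda)}{1-g_1(\lambda)}\ge0.
\end{equation*}
The quotient is a real-valued holomorphic function of $\lambda$, so
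$C$ is constant. Thus $\phi:=g_3\in\OO(\DD,\bar\DD)$, and
\eqref{eq:point} becomes \eqref{eq:geo} with $\omega_1=\omega_2=1$.
From $g_1(0)=0$ we get $\phi(0)=-C$, and in particular $C\le1$.
\end{proof}

\begin{rem}
The quotient above equals $(f_1f_2-f_3)/(\lambda(1-f_1)^2)$. The idea
of showing that this function is real, and hence constant, is due to
Edigarian and Zwonek, who reach it through their variational theorem.
Division of two components by $\lambda$ and the boundary discs
\eqref{eq:point} also occur in \cite{EZ}, after the proof of the
theorem. The expansion of the difference of squares in
Section~\ref{sec:lemma} is the one used to characterize $\EE$ in
\cite[Theorem~2.2]{AWY}.
\end{rem}

\section{The Lempert function at the origin}\label{sec:lempert}

Lemma~\ref{lem:point} also produces a geodesic from $0$ to any given
point. This recovers the solution of the two-point problem in
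\cite[Theorem~1.2]{AWY} and shows that Theorem~\ref{thm:main} lists
all its extremals.

\begin{corollary}
Let $z\in\EE\setminus\{0\}$ with $|z_1|\le|z_2|$, and put
$r=\max_{|\eta|=1}|\Psi_\eta(z)|$. Then $f(r)=z$ for some $f$ of the
form \eqref{eq:geo}. Consequently
$c_\EE(0,z)=\tilde k_\EE(0,z)=p(0,r)$, and every $h\in\OO(\DD,\EE)$
with $h(0)=0$ and $h(\mu)=z$, $|\mu|=r$, is a complex geodesic.
\end{corollary}

\begin{proof}
If $z_2=0$, then $z=(0,0,z_3)$ and $r=|z_3|$, so we take $C=1$,
$\phi\equiv-1$ and suitable $\omega_1,\omega_2$. Let $z_2\ne0$; then
$0<r<1$. As $\Psi_\eta\circ R_\omega=\omega_2\Psi_{\omega_1\eta}$, we
may assume that $\Psi_1(z)=r$. The point $x=(z_1,z_2/r,z_3/r)$
satisfies condition (i) of Lemma~\ref{lem:point}, so $|x_3|\le1$ and
\eqref{eq:point} holds with some $C\ge0$. Since
\begin{equation*}
(1-C^2)(1-|x_3|^2)=(1+C)^2(|x_2|^2-|x_1|^2)>0,
\end{equation*}
we have $C<1$. Put $u=z_1/z_2\in\bar\DD$ and
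$\phi(\lambda)=(u\lambda-C)/(1-Cu\lambda)$. Then
$\phi\in\OO(\DD,\DD)$ and $\phi(0)=-C$. From
$ur=x_1/x_2=(x_3+C)/(1+Cx_3)$ we get $\phi(r)=x_3$. Hence
\eqref{eq:geo} with $\omega_1=\omega_2=1$ gives
$f(r)=(x_1,rx_2,rx_3)=z$.

The formula for $c_\EE$ and $\tilde k_\EE$ follows because $f$ is a
geodesic. If $F$ is a left inverse of $f$, then $F\circ h$ fixes $0$
and sends $\mu$ to $r=|\mu|$. It is therefore a rotation, and $h$ is a
geodesic.
\end{proof}

\end{document}
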